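# Chaotic Neural Networks Can Realize Any Law of Perceptual Alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of perceptual alternation in the chaotic neural network, where Gamma distributed durations have been observed in simulations. Any such network can be completed by hidden neurons with symmetric synapses so that it alternates chaotically between two stored interpretations. The durations can be made arbitrarily close to independent samples from any prescribed distribution. This holds for an open set of weights and almost every initial state in a ball. It is possible if and only if the neuron parameters satisfy $k_f>0$ or $\alpha k_r>2\varepsilon(1-k_r)^2$. For all other parameters, every symmetric network obeys $X(t+2)-X(t)\to0$.

## 1 Introduction

An ambiguous figure such as the Necker cube is seen in two ways in turn. The durations of the two percepts are irregular and are usually described by a Gamma distribution [1], although other fits have been advocated [2]. Models based on spiking populations [3], noisy attractors [4] and stochastic accumulation of evidence [5] reproduce many of these observations.

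Nagao, Nishimura and Matsui [6] proposed a deterministic account using the chaotic neural network of Aihara et al. [7]. In a simulation of 156 neurons they found a positive Lyapunov exponent, a histogram fitted by a Gamma distribution of shape 4.68, and autocorrelations below 0.06 in modulus at lags up to 100. Kanamaru [8] later obtained similar statistics from another chaotic network. Both findings are numerical.

The rigorous results we know for this model concern other questions. Without memory terms, a symmetric network has only fixed points and two-cycles as attractors [9]. With memory terms, Chen and Aihara gave sufficient conditions on the weights for convergence, for chaos in Marotto's sense and for strange attractors [10,11]. These do not determine switching statistics. Symmetric networks with hidden units can also simulate convergent computations of asymmetric ones [12,13], and they are Turing universal if an external clock is supplied [14]. We borrow from this work the idea of using a clock to give direction to symmetric synapses. Our clock must be generated inside the network and run forever.

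In this paper we prove that chaos, a Gamma histogram and negligible correlations can occur together and robustly, at the neuron parameters of [6]. The accuracy is arbitrary, all lags are covered, and the Gamma distribution may be replaced by any other. We also find exactly the neuron parameters for which this is possible. The networks are constructed, so the results concern the model and not the particular weight matrix simulated in [6].

## 2 Model and Method

The network has state $(\eta,\zeta)$ and evolves by

$$
\begin{aligned}
X_i(t)&=f(u_i(t)),\qquad u_i=\eta_i+\zeta_i+\sigma_i,\qquad f(u)=\tanh(u/2\varepsilon),\\
\eta_i(t+1)&=k_f\eta_i(t)+\sum_jw_{ij}X_j(t),\\
\zeta_i(t+1)&=k_r\zeta_i(t)-\alpha X_i(t)+a .
\end{aligned}\tag{1}
$$

Here $0\le k_f,k_r<1$, $\alpha\ge0$, $\varepsilon>0$, and $\sigma$ is a constant stimulus. Self-couplings are allowed, as in [6]. We write $F$ for the map (1). The relevant condition is

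$$k_f>0\qquad\text{or}\qquad \alpha k_r>2\varepsilon(1-k_r)^2. \tag{2}$$

It holds for the values $k_f=0.5$, $k_r=0.8$, $\alpha=0.34$, $a=0$, $\varepsilon=0.015$ of [6].

The stability of a binary pattern $\xi$ at neuron $i$ is $\gamma_i=\xi_i\sum_jw_{ij}\xi_j$. We call $\xi$ *stored* if all $\gamma_i>1$. The learning rule of [6] makes no further change for such a pattern.

Let $V$ be a set of $N$ visible neurons, and let $\xi^1\ne\xi^2\in\{\pm1\}^V$ be the two interpretations. Fix $m_0<1$ larger than the fraction of sites where they agree. Interpretation $\mu$ is *seen* at time $t$ if

$$m^\mu(t)=\frac1N\sum_{i\in V}\xi_i^\mu X_i(t)\ge m_0 .$$

The two conditions define disjoint compact subsets of $[-1,1]^V$. The percept is the interpretation seen most recently. Its successive durations, counted from a time $t_0$, are $T(1),T(2),\dots$.

It is convenient to use the activities $Y_i=(1+X_i)/2=\varphi(u_i)$, where $\varphi(u)=1/(1+e^{-u/\varepsilon})$, and the couplings $J_{ij}=2w_{ij}$. Summing (1) gives

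$$u_i(t)=b_i+\sum_{d\ge1}\Big[k_f^{d-1}\sum_jJ_{ij}Y_j(t-d)-2\alpha k_r^{d-1}Y_i(t-d)\Big]+k_f^t\tilde\eta_i+k_r^t\tilde\zeta_i , \tag{3}$$

with constant biases $b_i$ and $0^0=1$. Here the initial state is specified by a prescribed past $Y(t)$, $t<0$, and an offset $(\tilde\eta,\tilde\zeta)$ from the state which that past produces.

Our method is as follows. A clock activates a ring of layers one at a time. The ring iterates an expanding map of the circle, and the current angle selects which percepts appear during the next block of time. We use one approximation theorem [15, Theorems 3.1 and 4.1]: on compact subsets of $\mathbb R^2$, finite linear combinations of functions $\varphi(A\cdot z+\beta)$ approximate any continuous function uniformly, and any smooth function uniformly together with its first derivatives.

## 3 Analysis and Results

**Theorem 1.** *Assume (2). Take any weights and stimulus on $V$, any distributions $P_1,P_2$ giving positive probability to every positive integer, and any $\delta\in(0,1)$. One can add finitely many unstimulated hidden neurons of type (1), with all new weights symmetric and the weights within $V$ unchanged, so that:*

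*(a) Every pattern stored on $V$ remains stored when extended by $-1$ on the hidden neurons.*

*Moreover, there are a ball $U$ of initial states and constants $t_0,C,\lambda>0$ such that the following hold for these weights and all sufficiently close ones.*

*(b) At every point of $U$, $\liminf_{t\to\infty} t^{-1}\log\|DF^t\|\ge\lambda$.*

*(c) Every orbit from $U$ alternates forever, with percept 1 at time $t_0$. For an initial state uniform in $U$, and all $n,d_1,\dots,d_n$,*

$$\Pr\{T(1)=d_1,\dots,T(n)=d_n\}\le Ce^{\delta n}\prod_{j\ \rm odd}P_1(d_j)\prod_{j\ \rm even}P_2(d_j). \tag{4}$$

*(d) For almost every initial state in $U$, the times at which neither interpretation is seen have upper density at most $\delta$.*

By (4), an event that is exponentially unlikely for independent durations, at a rate above $\delta$, is also exponentially unlikely for the network. This gives the statistics measured in [6].

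**Corollary.** *Assume (2). Let $P$ be any distribution on the positive integers and let $\delta'>0$. The network can be chosen so that, for almost every initial state in $U$, the histogram $\hat P_n$ and the empirical autocovariance $C_n(k)$ of the first $n$ durations of either interpretation satisfy*

$$\limsup_{n\to\infty}\|\hat P_n-P\|_{\rm TV}\le\delta',\qquad \limsup_{n\to\infty}\left|\frac{C_n(k)}{C_n(0)}\right|\le\delta'\quad\text{for every }k\ge1 .$$

For example, $P$ may be a Gamma distribution of any shape and scale, rounded up to integers.

We first construct the clock and the ring, and then estimate the statistics. The biases $b_i$ are treated as free until we realize them by synapses.

### The clock

Put $\Lambda_0=1+2\alpha/(1-k_r)^2$.

**Lemma 1.** *Assume (2). For every sufficiently large even $L$ there are a $\{0,1\}$-valued sequence $c(t)$ of minimal period $L$ and a number $\gamma>0$ with the following property. For every sufficiently large integer $R$ there is a symmetric network with a prescribed past, consisting of one or two "relays" and possibly some "resonators", such that:*

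*(i) $|b_i|+\sum_j|J_{ij}|\le R^3$ for relays, and $\sum_j|J_{ij}|\le\Lambda_0$ for resonators.*

*(ii) Each relay satisfies $(2c(t)-1)u(t)\ge\gamma R$ for all $t\ge0$. This remains true if arbitrary terms of modulus at most $\gamma R$ are added to the relay potentials, and at most $R^{-2}$ to the resonator potentials.*

*Proof.* For a periodic sequence $c$, write $\tilde c(t)=\sum_{d\ge1}k_f^{d-1}c(t-d)$.

Suppose first that $k_f>0$. We use a periodic orbit of Nagumo–Sato type [16]. Let $c(t)=1$ exactly when $L\mid t$. Then $\tilde c(r)=k_f^{r-1}/(1-k_f^L)$ for $1\le r\le L$. Choose $\beta$ strictly between $\tilde c(L)$ and $\tilde c(L-1)$, so that $u^0(t)=\beta-\tilde c(t)$ has the sign of $2c(t)-1$. Set $3\gamma=\min|u^0|$.

Take two relays with mutual coupling $-R$, bias $R\beta$ and past $c$. If (ii) holds before time $t$, their earlier activities are within $e^{-\gamma R/\varepsilon}$ of $c$. Their potentials at time $t$ are then $Ru^0(t)+O(1)$ plus the added term. This proves (ii) by induction.

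Now suppose that $k_f=0$, and write $k=k_r$ and $\omega=2\pi/L$. We use the classical arrangement of a relay coupled to a linear resonator. Let $c=1$ on $1,\dots,L/2$ and $c=0$ on the rest of the period. A neuron with self-coupling $J$, linearized at a point where $\varphi'=1/h$, is governed by

$$\chi(s)=h-Js+\frac{2\alpha s}{1-ks},\qquad (1-ks)\chi(s)=h-(hk+J-2\alpha)s+Jks^2,$$

where $s$ stands for a delay of one step. At

$$J_0=\frac{2\alpha}{1+k^2-2k\cos\omega},\qquad h_0=kJ_0,$$

the zeros of $\chi$ are $e^{\pm i\omega}$. By (2), $h_0>4\varepsilon$ for large $L$. Since $\varphi'$ takes every value in $(0,1/4\varepsilon]$, all $h$ near $h_0$ are attainable.

Choose $0<\psi<\omega$ with $k\sin(\omega+\psi)>\sin\psi$. For small $\tau>0$ put $h=h_0-\tau\sin\psi$ and $J=J_0-\tau\sin(\omega+\psi)$. The zeros remain complex conjugate, with product $h/(Jk)>1$. Hence $1/\chi$ has an absolutely summable power series. Direct substitution gives

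$$\chi(e^{-i\omega})=\tau\sin\omega\;e^{-i(\omega+\psi)} .$$

Let $y^*$ be the periodic solution of $(\chi y^*)(t)=c(t-1)-\frac12$. The fundamental harmonic of $c(t)-\frac12$ is $a_1\sin\omega(t-\frac12)$ with $a_1>0$. The responses to the other harmonics stay bounded as $\tau\to0$. Thus

$$y^*(t)=S\big[\sin(\omega(t-\tfrac12)+\psi)+O(\tau)\big],\qquad S=\frac{a_1}{\tau\sin\omega}.$$

Define $u^0(t)=y^*(t-1)-S\sin(\omega/2)\,(2c(t-1)-1)$. Up to $O(\tau)$, we have $u^0(1)/S=\sin(\psi-\omega/2)+\sin(\omega/2)>0$. For $2\le t\le L/2$, the angle $\omega(t-\frac32)+\psi$ lies in $(\omega/2,\pi-\omega/2)$, so the leading term of $u^0(t)$ is again positive. The signs reverse in the other half period. Fix $\tau$ so small that $u^0$ has the sign of $2c-1$, and set $3\gamma=\min|u^0|$.

Choose $u_*$ with $\varphi'(u_*)=1/h$, and let $Y_*=\varphi(u_*)$. Take one relay, with activity $Y_0$, past $c$, self-coupling $-2RS\sin(\omega/2)$ and bias $RS\sin(\omega/2)-R^2Y_*$. Couple it with strength $1/R$ to each of $R^3$ resonators. Each resonator has self-coupling $J$ and past $Y_*+y^*/R$. Its bias is chosen so that, with $y=Y-Y_*$ and apart from the added term,

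$$u(t)-u_*=Jy(t-1)-2\alpha\sum_{d\ge1}k^{d-1}y(t-d)+R^{-1}\big(Y_0(t-1)-\tfrac12\big).$$

Assume that before time $t$ both (ii) and $|y-y^*/R|\le C'R^{-2}$ hold, where $C'\le R$. Then $u-u_*=O(1/R)$ up to time $t$. Taylor expansion of $\varphi$ gives $\chi(y-y^*/R)=O(R^{-2})$ up to time $t$, with a constant independent of $C'$. Applying $1/\chi$ recovers the bound on $y$ at time $t$, if $C'$ was chosen large enough. The relay potential is $Ru^0(t)+O(1)$ plus the added term, which completes the induction. In both cases (i) is immediate. ∎

### The blocks of percepts

Choose $\ell\ge1$ with $36k_f^\ell\le1-k_f$. Choose $K$ with $P_\mu(\{1,\dots,K\})\ge e^{-\delta/2}$ for $\mu=1,2$.

For $B\ge\ell+2$, generate a random word $v=v_0\cdots v_{B-1}\in\{1,2\}^B$ as follows. While at least $2K+\ell+2$ places remain, append a run of 1's and a run of 2's. Draw their lengths independently from $P_1$ and $P_2$, conditioned to be at most $K$. Fill the remaining places with a single 1 followed by 2's. Let $Q$ be the law of this word. Every word in its support starts with 1 and ends with at least $\ell+1$ letters 2.

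For any word $v$, let $n(v)$ be its number of runs. Let $\pi(v)>0$ be the product of $P_\mu(d)$ over its runs, where $\mu$ is the letter and $d$ the length of the run. On the support of $Q$,

$$n(v)\ge\frac B{2K+\ell},\qquad Q(v)\le\frac{e^{\delta n(v)/2}\,\pi(v)}{P_1(1)\min_{d\le2K+\ell}P_2(d)} .$$

Fix $B$ so large that $12Q(v)\le e^{\delta n(v)}\pi(v)$ for all $v$. Every sufficiently large integer $M$ then satisfies

$$6\Big(Q(v)+\frac{6\cdot2^B}M\Big)\le e^{\delta n(v)}\pi(v)\ \text{ for all }v,\qquad 12\Big(\frac{6\cdot2^B}M\Big)^\delta\le\frac12 . \tag{5}$$

Partition $\mathbb R/\mathbb Z$ into arcs $\Theta_v$ of length $Q(v)$, and put $v_{-1}=2$. For $0\le r<B$ and $\mu,\nu\in\{1,2\}$ we define a continuous function $\Phi^r_{\mu\nu}$ on the circle. At points of $\Theta_v$ at distance at least $1/M$ from its ends, it equals a large constant $R_0$ if $(v_r,v_{r-1})=(\mu,\nu)$, and $-R_0$ otherwise. In the gaps we interpolate linearly. For $r=0$ and for $r\ge B-\ell$, these functions are constant.

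Write $z=\rho e^{2\pi i\theta}\in\mathbb C=\mathbb R^2$. Put $G_r(z)=e^{2\pi iM_r\theta}$, where $M_{B-1}=M$ and all other $M_r=1$. For a tolerance $\tau_1$, the approximation theorem gives finitely many $A_g,Z^r_g\in\mathbb R^2$ and $\beta_g,H^r_{\mu\nu,g}\in\mathbb R$ such that, on $\frac12\le\rho\le2$,

$$\Big\|\sum_gZ_g^r\varphi(A_g\cdot z+\beta_g)-G_r\Big\|_{C^1}\le\tau_1,\qquad \Big|\sum_gH^r_{\mu\nu,g}\varphi(A_g\cdot z+\beta_g)-\Phi^r_{\mu\nu}(\theta)\Big|\le\tau_1 . \tag{6}$$

All quantities indexed by $r$ are extended with period $B$.

### The network

Let $L$ be a large multiple of $2B$. Each layer $r\in\mathbb Z/L\mathbb Z$ of the ring contains generator neurons $(g,r)$ with biases $\beta_g$, and four command neurons $(\mu\nu,r)$ with bias 0. The visible neurons keep their original biases. With a constant $\kappa$ to be chosen, the symmetric couplings are:

| Pair of neurons | Coupling |
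|---|---|
| $(g,r)$ and $(g',r+1)$ | $A_{g'}\cdot Z_g^r$ |
| $(g,r)$ and $(\mu\nu,r+1)$ | $H^r_{\mu\nu,g}$ |
| $(\mu\nu,r)$ and $i\in V$ | $\kappa(\xi_i^\mu-k_f\xi_i^\nu)$ |

Add $L$ copies of the clock, with copy $s$ shifted so as to follow $c(t+s)$. Couple one relay of copy $s$ to every neuron of layer $r$ with strength $R_1\tilde c(r+s)$. Add $-R_1\sum_s\tilde c(s)^2$ to the biases of the ring neurons. If the relays take their nominal values, layer $r$ receives the total extra input

$$-\frac{R_1}2\sum_{s=1}^L\big(\tilde c(t+s)-\tilde c(r+s)\big)^2 . \tag{7}$$

Since $c(t)=\tilde c(t+1)-k_f\tilde c(t)$, the sequence $\tilde c$ has minimal period $L$. So (7) vanishes when $t\equiv r\pmod L$, and we then call the layer *open*. At other times (7) is a strictly negative multiple of $R_1$, and the layer is *closed*.

To realize the biases, add two pairs of *anchor* neurons, each pair with mutual weight $R_2$. One pair has nominal output and past $X=+1$, and the other $X=-1$. Join every other neuron $i$ to one anchor of each pair, with weights $w_{i+}$ and $w_{i-}$. If the nominal input from the anchors is counted as part of the bias, then

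$$b_i=\sigma_i+\frac{a+\alpha}{1-k_r}+\frac1{1-k_f}\Big(w_{i+}-w_{i-}-\sum_{j\text{ not an anchor}}w_{ij}\Big).$$

Choose $w_{i+}-w_{i-}$ to obtain the required $b_i$. Choose $w_{i+}+w_{i-}$ so that $\sum_{j\notin V}w_{ij}$ equals $0$ for $i\in V$, and equals $2+\sum_{j\in V}|w_{ij}|$ for hidden $i$. In any pattern $(\xi,-1,\dots,-1)$, the visible stabilities are then unchanged and these hidden stabilities are at least 2. The stabilities of the anchors also exceed 1 when $R_2$ is large. This proves (a).

The centre of $U$ is defined by the pasts already specified, the past $Y=0$ for ring and visible neurons, and the offsets $\tilde\eta_{(g,0)}=A_g\cdot(1,0)$. We cut $U$ into chords parallel to the vector with components $\tilde\eta_{(g,0)}=A_g\cdot(0,1)$ and all other components zero. This vector is nonzero by (6), for small $\tau_1$. Let $x$ be the coordinate along it, and take $U$ so small that $|x|\le1/10$. A dot denotes $\partial/\partial x$. Put

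$$D(t)=\max\Big(1,\ \max_{i,\ t'\le t}|\dot Y_i(t')|\Big).$$

Let $y_g(t)$ and $o_{\mu\nu}(t)$ be the generator and command activities in the open layer. Define

$$z(0)=(1,x),\qquad z(t+1)=\sum_gZ^t_g\,y_g(t).$$

**Lemma 2.** *For any $\tau_2\in(0,1)$ one can choose $L,R_1,R,R_2$, the ball $U$ and a neighbourhood of the weights so that, for all $t\ge0$, the open layer and the visible neurons obey*

$$u_g(t)=A_g\cdot z(t)+\beta_g+e, \tag{8}$$

$$u_{\mu\nu}(t)=\sum_gH^{t-1}_{\mu\nu,g}y_g(t-1)+\kappa\sum_{d\ge1}k_f^{d-1}\sum_{i\in V}(\xi_i^\mu-k_f\xi_i^\nu)Y_i(t-d)+e, \tag{9}$$

$$u_i(t)=u_i^V(t)+I_i(t)+e,\qquad I_i(t)=\kappa\sum_{d\ge1}k_f^{d-1}\sum_{\mu,\nu}(\xi_i^\mu-k_f\xi_i^\nu)\,o_{\mu\nu}(t-d). \tag{10}$$

*Here $u_i^V$ is (3) with $j$ restricted to $V$ and no offset. Each error $e$ satisfies $|e|\le\tau_2$ and $|\dot e|\le\tau_2D(t-1)$. Closed neurons, relays and anchors satisfy $|\dot Y(t)|\le D(t-1)$. Resonators satisfy $|\dot u(t)|\le(\Lambda_0+2\alpha/(1-k_r)+1)D(t-1)$.*

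*Proof.* Call a term at time $t$ *small* if its modulus, and the modulus of its derivative divided by $D(t-1)$, can be made arbitrarily small uniformly in $t$. By (3),

$$|\dot u_i(t)|\le \text{const}\cdot\Big(1+\sum_j|J_{ij}|\Big)D(t-1).$$

Also $\varphi(u)$ is within $e^{-|u|/\varepsilon}$ of 0 or 1, and $\varphi'(u)\le e^{-|u|/\varepsilon}/\varepsilon$. Suppose a neuron's potential has its nominal sign and grows linearly with a parameter, while its couplings grow at most polynomially. Then its deviation from the nominal activity is small.

We choose the constants in the following order. All estimates are used in one induction on $t$, which is legitimate because (3) involves only earlier activities.

1. Suppose the closed neurons, relays and anchors have their nominal activities. The terms omitted from (8)–(10) then come from earlier openings of the same or adjacent layers, at lags of at least $L-1$, and from the offset of layer 0 at times $t\ge L$. Their total is $O(\max(k_f,k_r)^{L-2})$, with a constant independent of $L$. The same holds for their derivatives divided by $D(t-1)$. Choose $L$ to make them small.

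2. A closed neuron has potential at most $-c'R_1+O(1)$ with $c'>0$, provided the errors of steps 3–5 total at most 1. Its couplings, including those to the anchors, sum in modulus to $O(R_1)$. Choose $R_1$ so that the closed activities and their contributions to (8)–(10) are small.

3. The input from the ring to a relay is bounded independently of $R$. Lemma 1 therefore applies for large $R$, provided the errors of steps 4 and 5 total at most $R^{-2}$. The couplings of a relay sum in modulus to $O(R^3)$. Choose $R$ so that the deviations of the relays and their effects on (7) are small.

4. An anchor's potential has its nominal sign and modulus at least $R_2/2-O(1)$, as long as its partner's earlier outputs are within $1/2$ of their nominal value. Its couplings are $O(R_2)$. Choose $R_2$ so that the deviations of the anchors and their effects on all non-anchor neurons are small.

5. The remaining offsets are constant along each chord, and they are small when $U$ is small. A perturbation $\Delta w$ of the weights adds $\sum_{d=1}^tk_f^{d-1}\sum_j\Delta w_{ij}X_j(t-d)$ to $u_i(t)$, which is small with $\Delta w$.

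These choices close the induction. The bound for resonators, which occur only when $k_f=0$, follows from Lemma 1(i) and steps 4 and 5. ∎

### Proof of Theorem 1(b)–(d)

*Choice of constants.* The terms $u_i^V$ are bounded independently of $\kappa$. Fix $\kappa$ so large that, by (10),

$$\xi_i^\mu I_i(t)\ge\kappa/2\ \text{ for all }i\in V\quad\Longrightarrow\quad\mu\text{ is seen at time }t. \tag{11}$$

Fix $R_0$ so large that

$$\varphi\Big(-R_0+3+\frac{2\kappa N}{1-k_f}\Big)\le\frac{1-k_f}{32}. \tag{12}$$

Let $C_1$ denote a sufficiently large constant depending only on $\varepsilon$ and the coefficients in (6). We will have $C_1\tau_2\le\tau_1\le1$. Differentiating (8)–(10), and using $\varphi'\le1/4\varepsilon$ and Lemma 2, gives

$$D(t+1)\le\Lambda D(t)+C_1\big(|\dot z(t+1)|+|\dot z(t)|\big),\qquad D(0)\le\Lambda+C_1 . \tag{13}$$

The constant $\Lambda\ge1$ depends only on the original network and on $\kappa$. In particular, it does not depend on $M$ or on (6). We may therefore fix $M\ge2(2\Lambda)^B$ satisfying (5). Put $\tau_0=1/(MB)$.

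As long as $\frac12\le\rho(t)\le2$, equations (6) and (8) give $z(t+1)=G_t(z(t))+E$, where

$$|E|\le2\tau_1,\qquad |\dot E|\le2\tau_1|\dot z(t)|+C_1\tau_2D(t).$$

In polar coordinates $G_t$ is $(\rho,\theta)\mapsto(1,M_t\theta)$. We lift $\theta(t+1)$ to the real number nearest $M_t\theta(t)$. For small $\tau_1$, and a constant $C_2\ge1$ depending only on $M$,

$$
\begin{aligned}
|\theta(t+1)-M_t\theta(t)|+|\rho(t+1)-1|&\le C_2\tau_1,\\
|\dot\theta(t+1)-M_t\dot\theta(t)|+|\dot\rho(t+1)|&\le C_2\big(\tau_1|\dot z(t)|+C_1\tau_2D(t)\big).
\end{aligned}\tag{14}
$$

Fix such a $\tau_1\le\tau_0/(28C_2)$, and then the coefficients in (6). The first line of (14) keeps $z(t)$ in the annulus for all $t$.

Consider the linear recursion

$$q(t+1)=\frac{2\Lambda}{M_t}q(t)+42C_1,\qquad q(0)=7(\Lambda+C_1).$$

Its multiplier over one period is $(2\Lambda)^B/M\le\frac12$, so $q_*=\sup_t q(t)$ is finite. Fix $\tau_2$ with $C_1\tau_2\le\tau_1$ and $C_1C_2\tau_2q_*\le\tau_0/2$, and apply Lemma 2. This determines the network.

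*Expansion.* We use the standard invariant cone argument. We claim that for all $t$,

$$\dot\theta(t)>0,\qquad|\dot\rho(t)|\le\dot\theta(t),\qquad D(t)\le q(t)\dot\theta(t). \tag{15}$$

This holds at $t=0$, where $\dot\theta\ge1/7$ and $|\dot\rho|\le1/10$. If it holds at $t$, then $|\dot z(t)|\le14\dot\theta(t)$, so the second line of (14) is at most $\tau_0\dot\theta(t)$. Hence

$$\dot\theta(t+1)\ge M_t(1-\tau_0)\dot\theta(t)\ge\tfrac12M_t\dot\theta(t)\ge|\dot\rho(t+1)| .$$

Dividing (13) by $\dot\theta(t+1)$ now gives the last part of (15) at $t+1$.

Write $\theta_j=\theta(jB)$. Since $(1-\tau_0)^B\ge\frac12$, we have obtained

$$\dot\theta_j\ge\tfrac17(M/2)^j,\qquad|\theta_{j+1}-M\theta_j|\le1,\qquad|\theta(jB+r)-\theta_j|\le1/M\quad(0\le r<B). \tag{16}$$

The point $z(t+1)$ is a Lipschitz function of the state at time $t$, uniformly in $t$, and $|\dot z|\ge\pi\dot\theta$. This proves (b) with $\lambda=B^{-1}\log(M/2)$.

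*Distribution of the angles.* Divide the circle into $M$ cells $[i/M,(i+1)/M)$. For any sets of cells $\mathcal C_1,\dots,\mathcal C_p$, we claim that

$$\Pr\{\theta_j\text{ lies in a cell of }\mathcal C_j\text{ for }1\le j\le p\}\le C_3\prod_{j=1}^p\frac{6|\mathcal C_j|}M . \tag{17}$$

On one chord, put $n_j=\lfloor M\theta_j\rfloor$. There are at most $M+1$ values of $n_0$. Given $n_j$, (16) confines $\theta_{j+1}$ to $[n_j-1,n_j+2)$, so $n_{j+1}$ has at most $3|\mathcal C_{j+1}|$ admissible values. By (16), each value of $n_p$ is taken on a set of $x$ of length at most $(7/M)(2/M)^p$. Multiplying these bounds and integrating over the chords proves (17).

*From angles to percepts.* Say that the command at time $t$ is *clean of type $(\mu,\nu)$* if $o_{\mu\nu}(t)$ is within $(1-k_f)/32$ of 1 and the other three activities are equally close to 0. In that case (10) gives

$$\big|I_i(t+1)-\kappa\xi_i^\mu\big|\le k_f\big|I_i(t)-\kappa\xi_i^\nu\big|+\kappa(1-k_f)/4 .$$

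At all times $|I_i-\kappa\xi_i^\nu|\le9\kappa/(1-k_f)$. After $\ell$ consecutive clean commands of types $(\mu_1,\mu_0),\dots,(\mu_\ell,\mu_{\ell-1})$, the choice of $\ell$ therefore gives $|I_i-\kappa\xi_i^{\mu_\ell}|\le\kappa/2$. By (11), $\mu_\ell$ is then seen.

By (6), (8) and (9),

$$|u_{\mu\nu}(t+1)-\Phi^t_{\mu\nu}(\theta(t))|\le3+2\kappa N/(1-k_f).$$

So (12) makes the command clean whenever the four functions $\Phi^t_{\mu\nu}$ take their prescribed values $\pm R_0$. In particular, the last $\ell$ commands of every block are clean of type $(2,2)$, and the first is clean of type $(1,2)$.

For $j\ge1$, let $v^{(j)}$ be the word of percepts at times $jB+2,\dots,jB+B+1$, and set $t_0=B+2$. We have shown that every $v^{(j)}$ begins with 1 and ends with 2. Thus the alternation never stops, and no duration crosses a block boundary.

Call a cell *safe* if all its points are more than $2/M$ from the ends of all arcs $\Theta_v$. At most $6\cdot2^B$ cells are unsafe. If $\theta_j$ lies in a safe cell inside $\Theta_v$, then by (16) all commands of that block are clean. Each letter of $v$ is then seen at its proper time, and $v^{(j)}=v$.

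It follows that a given word $v$ can arise from at most $MQ(v)+6\cdot2^B$ cells. By (17) and (5), any prescribed words $v^{(1)},\dots,v^{(p)}$ occur with probability at most

$$C_3\prod_{j=1}^pe^{\delta n(v^{(j)})}\pi(v^{(j)}).$$

A possible sequence of durations $d_1,\dots,d_n$ determines the words of all completed blocks. The remaining durations sum to less than $B$, so the product of their probabilities is bounded below by a positive constant. This proves (4).

Finally, apply (17) to each subset of the first $p$ blocks. The probability that at least $\delta p$ of these blocks are unsafe is at most

$$C_3\,12^p\,(6\cdot2^B/M)^{\delta p}\le C_3\,2^{-p}.$$

The Borel–Cantelli lemma gives (d). ∎

### Proof of the Corollary

Choose $P'$ with full support, with $P'(d)=O(e^{-d^3})$, and with $\|P'-P\|_{\rm TV}<\delta'/2$. Let $T_j$ be independent with law $P'$. Consider the averages over $j\le n$ of $T_j$, of $T_j^2$, of $T_jT_{j+k}$, and of the indicators of finitely many values that carry all but $\delta'/8$ of the mass. If these averages are within a sufficiently small fixed tolerance of their means, the required bounds follow. The tolerance does not depend on $k$.

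All these variables have finite exponential moments. Splitting the indices by the parity of $\lfloor j/k\rfloor$ divides the products into two families, each consisting of $n/2+O(k)$ independent variables. By Chernoff's bound, the tolerance is exceeded with probability $O(e^{-c''n})$. The implied constant may depend on $k$, but $c''>0$ does not.

Apply Theorem 1 with $P_1=P_2=P'$ and $\delta<c''/4$. The event in question depends on the first $2(n+k)$ durations, so by (4) its probability for the network is $O(e^{-c''n/2})$. The Borel–Cantelli lemma, applied for each $k$, finishes the proof. ∎

### The remaining parameters

We now show that (2) cannot be weakened. The proof extends the Lyapunov argument of Marcus and Westervelt [9], which covers $k_f=k_r=0$.

**Theorem 2.** *Suppose that $k_f=0$ and $\alpha k_r\le2\varepsilon(1-k_r)^2$. For any number of neurons, any symmetric weights, any stimulus and any initial state, $X(t+1)-X(t-1)\to0$.*

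*Proof.* Write $k=k_r$, $W=(w_{ij})$ and

$$\bar X(t)=\sum_{d=0}^tk^dX(t-d),\qquad \Delta(t)=X(t+1)-X(t-1),\qquad\bar\Delta(t)=\bar X(t+1)-\bar X(t-1).$$

Then $\Delta(t)=\bar\Delta(t)-k\bar\Delta(t-1)$, and

$$u(t+1)=WX(t)-\alpha\bar X(t)+\text{const}+O(k^{t+1}).$$

The function $\Psi(X)=\sum_i\int_0^{X_i}f^{-1}$ is bounded on the cube. Since $(f^{-1})'\ge2\varepsilon$,

$$u(t+1)\cdot\Delta(t)\ge\Psi(X(t+1))-\Psi(X(t-1))+\varepsilon|\Delta(t)|^2 .$$

Sum over $2\le t\le n$, and write $O(1)$ for terms bounded in $n$. The terms $WX(t)\cdot\Delta(t)$ telescope because $W$ is symmetric. So do the terms with $\Psi$, those with the constant vector, and $\bar X(t)\cdot\bar\Delta(t)$. What remains is

$$\varepsilon\sum|\Delta(t)|^2\le\alpha k\sum\bar X(t)\cdot\big(\bar X(t)-\bar X(t-2)\big)+O(1)=\frac{\alpha k}2\sum|\bar\Delta(t)|^2+O(1).$$

On the other hand,

$$\sum|\Delta(t)|^2=(1-k)^2\sum|\bar\Delta(t)|^2+k\sum|\bar\Delta(t)-\bar\Delta(t-1)|^2+O(1).$$

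Therefore

$$\Big(\varepsilon(1-k)^2-\frac{\alpha k}2\Big)\sum|\bar\Delta(t)|^2+\varepsilon k\sum|\bar\Delta(t)-\bar\Delta(t-1)|^2\le O(1),$$

and both coefficients are nonnegative.

If $k=0$, this gives $\bar\Delta\to0$. If $k>0$, it gives $\bar\Delta(t)-\bar\Delta(t-1)\to0$. For each fixed $p$ we then have

$$p\,\bar\Delta(t)+o(1)=\sum_{j=0}^{p-1}\bar\Delta(t+2j)=\bar X(t+2p-1)-\bar X(t-1).$$

The right side is bounded independently of $p$, so again $\bar\Delta\to0$. Hence $\Delta\to0$. ∎

A duration $d$ starting with a switch at time $t$ requires $X(t)$ and $X(t+d)$ to lie in the two different percept regions, which are a positive distance apart. By Theorem 2, each even value of $d$ occurs only finitely often. The conclusion of the Corollary therefore fails for every rounded Gamma distribution once $\delta'<P(2)$. Condition (2) is thus necessary as well as sufficient for symmetric networks.

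The obstruction is not only one of parity. Once an interpretation is seen on two consecutive steps, Theorem 2 forces the wait for the other one to exceed any fixed bound at late times.

## 4 Conclusion

We have proved that chaotic neurons with symmetric synapses can sustain robust chaotic alternation between stored interpretations, with nearly independent durations of any prescribed law. Condition (2) is the exact boundary of this ability. An arbitrarily small feedback memory $k_f$ is enough, whereas refractoriness alone must exceed a definite threshold.

Theorem 1 is an existence result. The hidden weights are designed rather than learned, we give no useful bound on the number of hidden neurons, and the initial states are restricted to a ball. We have not addressed the comparison with noise-driven networks made in [6].

The same neurons can produce exponential or bimodal durations as well as Gamma ones. Chaos, symmetry and pattern storage therefore do not by themselves select the Gamma distribution. Whether a learning rule selects it remains open.

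## References

[1] A. Borsellino et al., Kybernetik 10 (1972) 139.

[2] J. W. Brascamp, R. van Ee, W. R. Pestman and A. V. van den Berg, J. Vision 5 (2005) 287.

[3] C. R. Laing and C. C. Chow, J. Comput. Neurosci. 12 (2002) 39.

[4] R. Moreno-Bote, J. Rinzel and N. Rubin, J. Neurophysiol. 98 (2007) 1125.

[5] R. Cao, A. Pastukhov, S. Aleshin, M. Mattia and J. Braun, eLife 10 (2021) e61581.

[6] N. Nagao, H. Nishimura and N. Matsui, A neural chaos model of multistable perception, arXiv preprint (February 2000).

[7] K. Aihara, T. Takabe and M. Toyoda, Phys. Lett. A 144 (1990) 333.

[8] T. Kanamaru, Neural Comput. 29 (2017) 1696.

[9] C. M. Marcus and R. M. Westervelt, Phys. Rev. A 40 (1989) 501.

[10] L. Chen and K. Aihara, Physica D 104 (1997) 286.

[11] L. Chen and K. Aihara, IEEE Trans. Circuits Syst. I 47 (2000) 1455.

[12] P. Orponen, Neural Comput. 8 (1996) 403.

[13] J. Šíma and P. Orponen, Neural Comput. 15 (2003) 693.

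[14] J. Šíma, P. Orponen and T. Antti-Poika, Neural Comput. 12 (2000) 2965.

[15] A. Pinkus, Acta Numerica 8 (1999) 143.

[16] J. Nagumo and S. Sato, Kybernetik 10 (1972) 155.
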